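\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{restatemain}{Theorem \ref{thm:main}}
\newtheorem*{restateretract}{Theorem \ref{thm:retract}}
\newtheorem*{restateshadow}{Theorem \ref{thm:shadow}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\ }{\par\medskip}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}
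\begin{center}
{\LARGE\bf A short proof of convex omnipotence\\[4pt] for virtually special groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Shepherd proved that independent convex elements of a virtually special cubulated group can be given prescribed orders in a finite quotient, up to a common factor, so that their images generate subgroups with trivial pairwise intersections. We give a short proof of this theorem. The original argument rests on the separability of triple cosets and on the geometry of projections between convex subcomplexes. We replace both by one computation in a finite quotient of a right-angled Coxeter group, which compares a vertex with its image under the canonical retraction.
\end{abstract}

\tableofcontents

\section{Introduction}

The special cube complexes of Haglund and Wise \cite{HW08} have an abundance of finite covers, and so their fundamental groups have an abundance of finite quotients. The main source of these covers is the canonical completion and retraction, which makes every convex subgroup a retract of a finite-index subgroup. A retraction onto a cyclic subgroup lets one control the order of a single element in finite quotients. It is harder to control several elements at once, and this is the problem that concerns us. We use the terminology of \cite{Shepherd23}.

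\begin{defn}(Independence and command)\\
Elements $g_1,\dots,g_n$ of a group $G$ are \emph{independent} if they have infinite order and $\langle g_i\rangle\cap g\langle g_j\rangle g^{-1}=\{1\}$ whenever $g\in G$ and $i\neq j$. We say that $G$ \emph{strongly commands} $\{g_1,\dots,g_n\}$ if some integer $N>0$ has the following property: for all integers $e_1,\dots,e_n>0$ there is a finite quotient of $G$ in which the image $\bar g_i$ of $g_i$ has order $Ne_i$, and $\langle\bar g_i\rangle\cap\langle\bar g_j\rangle=\{1\}$ for $i\neq j$.
\end{defn}

A group in which the orders of any independent elements can be prescribed in this way, with no condition on intersections, is called \emph{omnipotent}. Wise introduced this property and established it for free groups \cite{Wise00}. Bajpai treated hyperbolic surface groups \cite{Bajpai07}, Wilton treated Fuchsian groups \cite{Wilton10}, and Wise treated virtually special hyperbolic groups, using the Malnormal Special Quotient Theorem \cite{Wise21}. The condition on intersections comes from the work of Bridson and Wilton on virtually free groups \cite{BW15}. Without hyperbolicity, omnipotence already fails for $\Z^2$. Shepherd discovered that it survives for elements that are convex with respect to a cubulation (see Section \ref{sec:prelim} for definitions). Our purpose is to give a simpler proof of his theorem.

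\begin{thm}[{\cite[Theorem 1.2]{Shepherd23}}]\label{thm:main}
If $g_1,\dots,g_n$ are independent convex elements of a virtually special cubulated group $G\acts X$, then $G$ strongly commands $\{g_1,\dots,g_n\}$.
\end{thm}

As in \cite{Wise00,Wilton10,Shepherd23}, the task is to retract virtually onto one subgroup while killing all conjugates of the others. We recover Shepherd's theorem to this effect for arbitrary convex subgroups.

\begin{thm}[{\cite[Theorem 1.6]{Shepherd23}}]\label{thm:retract}
Let $P_1,\dots,P_n$ be convex subgroups of a virtually special cubulated group $G\acts X$, with $P_i\cap gP_jg^{-1}$ finite for all $g\in G$ and $i\neq j$. Then some finite-index subgroup $\dot G\triangleleft G$ admits homomorphisms $\rho_i:\dot G\to P_i$ such that $\rho_i$ fixes $P_i\cap\dot G$ pointwise and kills $gP_jg^{-1}\cap\dot G$ for all $g\in G$ and $j\neq i$.
\end{thm}

The only earlier proof of these theorems known to us is the one in \cite{Shepherd23}. It begins by describing the canonical retraction in terms of an \emph{imitator}, who is confined to a subcomplex and copies the steps of a \emph{walker} whenever possible. This is used to build covers in which elevations embed and do not inter-osculate with hyperplanes, and to prove separability for convex subgroups, then for their double cosets (a result of Reyes \cite{Reyes23}), and then for their triple cosets. Triple coset separability is combined with the Bridge Theorem for projections and the convexity of $d_\infty$-balls to produce covers with trivial wall projections \cite[Theorem 1.7]{Shepherd23}, and Theorem \ref{thm:retract} follows from that. The separability results have since been extended to products of any length \cite{Shepherd24}.

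We keep the imitator, but replace everything between its construction and Theorem \ref{thm:retract} by the following statement, whose proof takes about a page. No separability theorem is used, and neither are projections.

\begin{thm}(Shadowing)\\\label{thm:shadow}
Let $G\acts X$ be a virtually special cubulated group, and let $Y\subset X$ be a convex subcomplex whose stabiliser acts on it cocompactly. Then $G$ has a finite-index subgroup $\hat G$ with the following property. If $C\subset X^1$ is a connected subgraph, and each edge of $C$ is parallel to an edge in some $\hat G$-translate of $Y$, then $C$ lies in a bounded neighbourhood of a single $G$-translate of $Y$.
\end{thm}

The closest relatives of Theorem \ref{thm:shadow} are the wall projection theorems of Haglund--Wise \cite[Corollary 5.8]{HW12}, for hyperbolic groups, and of Shepherd; see Remark \ref{remk:wall}. Its proof uses a finite quotient to which the retractions onto standard subgroups descend, an idea that we take from Minasyan's work on conjugacy separability of right-angled Artin groups \cite{Minasyan12}.

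What is new in this paper is Section \ref{sec:shadow}. The construction in Section \ref{sec:imitator} is due to Haglund--Wise and Shepherd, and the deductions in Section \ref{sec:command} are adapted from Wilton and Shepherd. We prove these in full as well. Apart from basic properties of CAT(0) cube complexes, we quote only the fact that a finite special cube complex has a directly special finite cover.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{HW08} for background on cube complexes, and write $X^0$ and $X^1$ for the vertex set and the 1-skeleton of $X$. \emph{Parallelism} is the equivalence relation on edges generated by being opposite sides of a square. Subcomplexes are always non-empty. A convex subcomplex of a CAT(0) cube complex is connected, and it contains a square as soon as it contains two adjacent sides of that square. We use no other property of convexity.

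\subsection{Cubulated groups and convex subgroups}

\begin{defn}(Virtually special cubulated groups)\\
A \emph{cubulated group} $G\acts X$ consists of a group $G$ acting properly and cocompactly by automorphisms on a CAT(0) cube complex $X$. It is \emph{virtually special} if some finite-index subgroup acts freely with special quotient. A subgroup of $G$ is \emph{convex} if it preserves a convex subcomplex and acts cocompactly on it, and an element $g$ is \emph{convex} if $\langle g\rangle$ is.
\end{defn}

From now on $G\acts X$ is a virtually special cubulated group. We allow $G$ to have torsion.

A non-positively curved cube complex is \emph{directly special} if its hyperplanes are two-sided and have no self-intersections, self-osculations or inter-osculations. Here indirect self-osculations and edge loops count as self-osculations. Every finite special cube complex has a directly special finite cover, and covers of directly special complexes are directly special; see \cite[Proposition 3.10]{HW08} and \cite[Section 2.1]{Shepherd23}.

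Call a subgroup $H<G$ \emph{directly special} if it has finite index, acts freely on $X$, and has directly special quotient $X/H$. By the above, every finite-index subgroup of $G$ contains a directly special subgroup that is normal in $G$. Directly special subgroups are torsion-free, since a finite group of automorphisms of $X$ fixes a point \cite[II.2.8]{BH99}.

\subsection{Colours}

\begin{defn}(Colours)\\
Let $H<G$ be directly special. The \emph{$H$-colour}, or just \emph{colour}, of an edge of $X$ is the hyperplane of $X/H$ dual to its image. Thus there are finitely many colours, and two edges have the same colour exactly when one is parallel to an $H$-translate of the other. An \emph{$a$-edge} is an edge of colour $a$. Two colours \emph{cross} if they occur on adjacent sides of some square.
\end{defn}

Direct specialness gives the following two properties.
\begin{enumerate}[label=(S\arabic*)]
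\item\label{S1} Distinct edges with a common vertex have distinct colours.
\item\label{S2} If $a$ and $b$ cross, then an $a$-edge and a $b$-edge with a common vertex span a square.
\end{enumerate}

\section{Imitators and Coxeter groups}\label{sec:imitator}

Here we set up the canonical retraction of \cite[Section 6]{HW08}, following the description in \cite[Section 3]{Shepherd23} but working in $X$ itself. Fix a directly special subgroup $H<G$. Let $W$ be the right-angled Coxeter group generated by the $H$-colours, with relations $a^2=1$ for all $a$, and $ab=ba$ whenever $a$ and $b$ cross.

\begin{lem}\label{lem:action}
Let $Y\subset X$ be a convex subcomplex. For $y\in Y^0$ and a colour $a$, let $y\cdot_Ya$ be the other end of the $a$-edge of $Y$ at $y$ if there is such an edge, and let $y\cdot_Ya=y$ otherwise. This defines a right action of $W$ on $Y^0$, which commutes with the action of $\Stab_H(Y)$.
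\end{lem}
\begin{proof}
By \ref{S1}, each colour gives a well-defined involution of $Y^0$. It commutes with $\Stab_H(Y)$ because $H$ preserves colours. Suppose that $a$ and $b$ cross, and let $D$ be a component of the graph formed by $Y^0$ and the $a$-edges and $b$-edges of $Y$. Both involutions preserve $D^0$, and we check that they commute there. If one of the two colours is absent from $D$, then it acts trivially on $D^0$. Otherwise an $a$-edge and a $b$-edge of $D$ share a vertex. They span a square by \ref{S2}, and this square lies in $Y$ by convexity. By \ref{S1} its boundary is all of $D$, and $a$ and $b$ act on it as commuting reflections.
\end{proof}

\begin{cons}(The imitator map)\\\label{cons:r}
Let $Y\subset X$ be a convex subcomplex, and choose $o\in Y^0$. For $x\in X^0$, let $w(x)\in W$ be the product of the colours along an edge path from $o$ to $x$. This is independent of the path, because $X$ is simply connected, a backtrack reads $aa=1$, and the boundary of a square reads $abab=1$. For $h\in H$ put $\theta(h):=w(ho)$. Using a path through $ho$, we see that
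\begin{equation}\label{eq:theta}
w(hx)=\theta(h)w(x),
\end{equation}
so $\theta:H\to W$ is a homomorphism. Now define
$$r:X^0\to Y^0,\qquad r(x):=o\cdot_Yw(x).$$
In Shepherd's language, $r(x)$ is the position of the imitator once the walker has reached $x$.

Note that $o\cdot_Xw(x)=x$ for all $x\in X^0$. Likewise $r(y)=y$ for $y\in Y^0$, as we can compute $w(y)$ along a path in $Y$. If $xx'$ is an $a$-edge, then $w(x')=w(x)a$, and so
\begin{equation}\label{eq:step}
r(x')=r(x)\cdot_Ya.
\end{equation}
Hence $r$ extends to a map $X^1\to Y^1$ that takes each edge to a vertex or to an edge of the same colour.
\end{cons}

\begin{lem}\label{lem:rho}
Suppose that $P<H$ preserves $Y$ and acts cocompactly on it. Then there are a finite-index subgroup $H'<H$ containing $P$, and a homomorphism $\rho:H'\to P$ fixing $P$ pointwise, such that
\begin{equation}\label{eq:equiv}
r(hx)=\rho(h)r(x)\qquad\text{for all $h\in H'$ and $x\in X^0$.}
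\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:action}, $W$ acts on the finite set $Y^0/P$. Let $H'$ be the preimage under $\theta$ of the stabiliser of the point $Po$. For $h\in H'$ there is an element $\rho(h)\in P$ with $o\cdot_Y\theta(h)=\rho(h)o$, and it is unique because $H$ acts freely. By (\ref{eq:theta}),
$$r(hx)=o\cdot_Y\theta(h)w(x)=(\rho(h)o)\cdot_Yw(x)=\rho(h)r(x).$$
In particular $\rho(h_1h_2)o=r(h_1h_2o)=\rho(h_1)\rho(h_2)o$, so $\rho$ is a homomorphism. Finally, if $p\in P$ then $o\cdot_Y\theta(p)=r(po)=po$, so $p\in H'$ and $\rho(p)=p$.
\end{proof}

\section{Shadowing}\label{sec:shadow}

\subsection{Proof of Theorem \ref{thm:shadow}}

\begin{restateshadow}(Shadowing)\\
Let $Y\subset X$ be a convex subcomplex whose stabiliser acts on it cocompactly. Then $G$ has a finite-index subgroup $\hat G$ with the following property. If $C\subset X^1$ is a connected subgraph, and each edge of $C$ is parallel to an edge in some $\hat G$-translate of $Y$, then $C$ lies in a bounded neighbourhood of a single $G$-translate of $Y$.
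\end{restateshadow}

The idea is to record, in a finite quotient of $W$, the element that leads from the imitator to the walker. While the walker stays in $C$, the imitator copies every step and this record does not change. Moreover, the record is represented by a word that commutes with all the colours of $C$. Following that word carries $r(C)\subset Y$ to a translate of $C$.

\begin{proof}
Choose a directly special subgroup $H<G$, and let $W,w,\theta,r$ and $\rho:H'\to P$ be as in Section \ref{sec:imitator}, with $P=\Stab_H(Y)$.

By Lemma \ref{lem:action}, applied to $X$, the group $W$ acts on the finite set $X^0/H$. Let $K$ be the intersection of the kernels of \emph{all} homomorphisms from $W$ to the symmetric group of this set. Put $Q:=W/K$, and denote the quotient map by $v\mapsto\bar v$. Then $Q$ is finite, because $W$ is finitely generated, and the action on $X^0/H$ factors through $Q$. Also, every endomorphism $\pi$ of $W$ descends to $Q$, because if $f$ is one of the homomorphisms defining $K$ then so is $f\pi$.

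For each colour $a$, let $\pi_a$ be the endomorphism of $W$ that fixes $a$ and the colours crossing $a$, and kills all other colours. Its image commutes with $a$. We also write $\pi_a$ for the induced endomorphism of $Q$.

Define the \emph{offset} of a vertex $x\in X^0$ to be
$$\delta(x):=\overline{w(r(x))^{-1}w(x)}\in Q.$$
If $xy$ is a $b$-edge, then (\ref{eq:step}) gives
\begin{equation}\label{eq:offset}
\delta(y)=\begin{cases}\bar b\,\delta(x)\,\bar b&\text{if }r(y)\neq r(x),\\ \delta(x)\,\bar b&\text{if }r(y)=r(x).\end{cases}
\end{equation}
Say that an $a$-edge $xx'$ is \emph{tight} if
$$r(x)\neq r(x')\qquad\text{and}\qquad\pi_a(\delta(x))=\delta(x).$$
In this case $\delta(x)$ commutes with $\bar a$, so $\delta(x')=\delta(x)$ by (\ref{eq:offset}). In particular, the definition is symmetric in $x$ and $x'$. Finally, put
$$\hat G:=\{h\in H'\mid\overline{\theta(\rho(h))}=\overline{\theta(h)}\}.$$
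This is the subgroup of $H'$ on which two homomorphisms to a finite group agree, so it has finite index in $G$. Let $C$ be as in the statement.

\begin{claim}
Every edge of $C$ is tight.
\end{claim}
\begin{claimproof}
Edges of $Y$ are tight, since $r(y)=y$ and $\delta(y)=1$ for $y\in Y^0$. For $h\in\hat G$, equations (\ref{eq:theta}) and (\ref{eq:equiv}) give $r(hx)=\rho(h)r(x)$ and
$$\delta(hx)=\overline{w(r(x))^{-1}\,\theta(\rho(h))^{-1}\theta(h)\,w(x)}=\delta(x),$$
so $\hat G$ takes tight edges to tight edges. It remains to show that tightness passes to the opposite side of a square. Consider a square with $a$-edges $xx'$ and $yy'$ and with $b$-edges $xy$ and $x'y'$, where $xx'$ is tight. Since $b$ acts on $Y^0$ as a permutation,
$$r(y)=r(x)\cdot_Yb\neq r(x')\cdot_Yb=r(y').$$
Since $b$ crosses $a$, the endomorphism $\pi_a$ fixes $\bar b$ as well as $\delta(x)$, so it fixes $\delta(y)$ by (\ref{eq:offset}). Thus $yy'$ is tight.
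\end{claimproof}

Let $a_1,\dots,a_k$ be the $H$-colours that occur in $C$. By the claim and the connectedness of $C$, all vertices of $C$ have the same offset $\delta_0$, and $\delta_0$ is fixed by each $\pi_{a_i}$. Take $v\in W$ with $\bar v=\delta_0$, and put
$$u:=\pi_{a_1}\cdots\pi_{a_k}(v).$$
Then $\bar u=\delta_0$. Furthermore $u$ commutes with every $a_i$, because it is a product of colours that none of the $\pi_{a_i}$ kill.

Let $x\in C^0$. Under the action of $W$ on $X^0$, the element $w(r(x))^{-1}w(x)$ takes $r(x)$ to $x$. It has the same image in $Q$ as $u$, so it acts on $X^0/H$ as $u$ does. Therefore
$$r(x)\cdot_Xu=h_xx$$
for some $h_x\in H$. If $xx'$ is an $a$-edge of $C$, then $r(x)\neq r(x')$, so these two vertices are also joined by an $a$-edge. Hence
$$h_{x'}x'=r(x')\cdot_Xu=r(x)\cdot_Xau=r(x)\cdot_Xua=(h_xx)\cdot_Xa=h_xx'.$$
As $H$ acts freely and $C$ is connected, $h_x$ is the same element $h$ for all $x\in C^0$. So each vertex $x$ of $C$ is joined to $h^{-1}r(x)\in h^{-1}Y$ by a path whose length is the word length of $u$.
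\end{proof}

\subsection{Elements that preserve a subgraph}

We will apply Theorem \ref{thm:shadow} in the following form.

\begin{cor}\label{cor:power}
Let $P<G$ preserve a convex subcomplex $Y$ and act cocompactly on it. Let $H\triangleleft G$ be a directly special subgroup contained in the group $\hat G$ given by Theorem \ref{thm:shadow}. Suppose that $p\in H$ preserves a connected subgraph $C\subset X^1$ whose $H$-colours all occur in one translate $gY$, where $g\in G$. Then some non-zero power of $p$ lies in a conjugate of $P$.
\end{cor}
\begin{proof}
Since $H$ is normal, each edge of $g^{-1}C$ is parallel to an edge in an $H$-translate of $Y$. By Theorem \ref{thm:shadow}, $C$ lies in the $R$-neighbourhood of $sY$ for some $R\geq0$ and $s\in G$. As $X$ is locally finite, the group $sPs^{-1}\cap H$ has finitely many orbits of vertices in this neighbourhood. So, for a vertex $x$ of $C$, there are integers $l\neq m$ and an element $q\in sPs^{-1}\cap H$ with $p^mx=qp^lx$. The action of $H$ is free, so $p^{m-l}=q$.
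\end{proof}

\begin{remk}\label{remk:wall}
We will not need wall projections, but Corollary \ref{cor:power} also recovers \cite[Theorem 1.7]{Shepherd23}. In that setting $G$ acts freely, subgroups $P_1,P_2$ act cocompactly on convex subcomplexes $Y_1,Y_2$, and conjugates of $P_1$ and $P_2$ meet trivially. In Lemma \ref{lem:rho}, if $h\in H'$ and $y,hy\in Y^0$, then $hy=r(hy)=\rho(h)y$, so $h\in P$. Hence, for any small enough finite-index $H\triangleleft G$, all elevations of the $Y_i/P_i$ to $X/H$ are embedded. A loop in the wall projection of an elevation of $Y_1/P_1$ onto an elevation of $Y_2/P_2$ is a loop in the latter that uses only colours of the former. It represents an element $p$ of a conjugate of $P_2$, and its iterates lift to a connected $p$-invariant subgraph of $X^1$. Corollary \ref{cor:power}, applied to $P_1$, forces $p$ to have finite order, so $p=1$.
\end{remk}

\section{Commanding convex elements}\label{sec:command}

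\subsection{Independent retractions}

We now run the construction of Section \ref{sec:imitator} a second time, with the finer colouring that Theorem \ref{thm:shadow} provides.

\begin{restateretract}
Let $P_1,\dots,P_n<G$ be convex subgroups, with $P_i\cap gP_jg^{-1}$ finite for all $g\in G$ and $i\neq j$. Then some finite-index subgroup $\dot G\triangleleft G$ admits homomorphisms $\rho_i:\dot G\to P_i$ such that $\rho_i$ fixes $P_i\cap\dot G$ pointwise and kills $gP_jg^{-1}\cap\dot G$ for all $g\in G$ and $j\neq i$.
\end{restateretract}
\begin{proof}
Let $P_i$ act cocompactly on the convex subcomplex $Y_i$. Apply Theorem \ref{thm:shadow} to each $Y_i$, and take a directly special subgroup $H\triangleleft G$ inside all of the resulting subgroups. Using $H$-colours, Construction \ref{cons:r} and Lemma \ref{lem:rho} give maps $r_i:X^1\to Y_i^1$ and retractions $\rho_i:H'_i\to P_i\cap H$. Let $\dot G$ be the normal core in $G$ of $\bigcap_iH'_i$, and restrict each $\rho_i$ to $\dot G$. Then $\rho_i$ fixes $P_i\cap\dot G$ pointwise.

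Now let $k\in gP_jg^{-1}\cap\dot G$ with $j\neq i$, and put $p:=\rho_i(k)\in P_i\cap H$. The graph $C:=r_i(gY_j^1)$ is connected, and all of its $H$-colours occur in $gY_j$. Since $k$ preserves $gY_j$, equation (\ref{eq:equiv}) shows that $p$ preserves $C$. By Corollary \ref{cor:power}, a non-zero power of $p$ lies in a conjugate of $P_j$. That conjugate meets $P_i$ in a finite group, and $H$ is torsion-free, so $p=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

What remains is elementary. The orders are prescribed as in \cite[Lemma 2.6]{Wilton10}, and the intersections are handled by looking at elements of prime order, as in \cite[Section 6.3]{Shepherd23}.

\begin{restatemain}
If $g_1,\dots,g_n$ are independent convex elements of a virtually special cubulated group $G\acts X$, then $G$ strongly commands $\{g_1,\dots,g_n\}$.
\end{restatemain}
\begin{proof}
Apply Theorem \ref{thm:retract} to the subgroups $\langle g_i\rangle\cong\Z$, and regard the resulting maps as homomorphisms $\rho_i:\dot G\to\Z$. Let $M_i$ be the order of $g_i$ in $G/\dot G$, and put $h_i:=g_i^{M_i}$. Since $\rho_i(h_i)\neq0$, we can define positive integers
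$$d_i:=\gcd\{\rho_i(gh_ig^{-1})\mid g\in G\},\qquad N:=[G:\dot G]^2.$$
Given $e_1,\dots,e_n>0$, put $m_i:=Ne_i/M_i$, which is a multiple of $M_i$. Consider
$$G_i:=\{k\in\dot G\mid\rho_i(gkg^{-1})\in d_im_i\Z\text{ for all }g\in G\}.$$
This is the normal core of $\rho_i^{-1}(d_im_i\Z)$ in $G$, so it is normal and has finite index. By the definition of $d_i$, the order of $h_i$ in $G/G_i$ is $m_i$. By Theorem \ref{thm:retract}, we have $h_j\in G_i$ for $j\neq i$.

Let $\bar G:=G/\bigcap_iG_i$, and use bars for images in $\bar G$. Then $\bar h_i$ has order $m_i$. Any power of $g_i$ that dies in $\bar G$ lies in $\dot G$, and so is a power of $h_i$. Thus $\bar g_i$ has order $M_im_i=Ne_i$.

Finally, let $i\neq j$. The map $\bar G\to G/G_i$ is injective on $\langle\bar h_i\rangle$ and kills $\langle\bar h_j\rangle$, so these two subgroups meet trivially. Every prime that divides $M_im_i$ divides $m_i$, so each element of prime order in the cyclic group $\langle\bar g_i\rangle$ lies in $\langle\bar h_i\rangle$, and likewise for $j$. Hence $\langle\bar g_i\rangle\cap\langle\bar g_j\rangle$ has no element of prime order, and it is trivial.
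\end{proof}

\end{document}
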